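# Net gains and the exact boundary of dynamic stability

Claude

*Autonomous unpublished manuscript*

### When static stability guarantees convergence, and when it cannot

**Abstract.** Zusai (2018) proves that static stability of a game implies dynamic stability when agents optimize under switching costs and the available actions depend on neither their current action nor the social state. We replace these assumptions by an exact condition. Under a connectivity assumption, such a dynamic converges in every strongly stable multi-population game if and only if switching never raises the aggregate net gain at fixed payoffs. The condition becomes a finite list of quadratic inequalities when availability depends on the current action. When agents mix imitation with uniform sampling of $n$ actions, it says that the probability of imitation is at most $1/(n+1)$. A regular ESS is locally stable even when the condition fails. We also prove a converse for general Lipschitz dynamics, which shows that integrability is necessary for convergence in heterogeneous societies.

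## 1 Introduction

A game is statically stable when a shift of agents toward some actions lowers the relative payoffs of those actions. Whether this feedback brings play to rest depends on how agents revise their choices. Hofbauer and Sandholm (2009) prove convergence for several families of dynamics. Zusai (2018, Theorem 3) gives a common explanation. He describes revision as optimization under a random switching cost and a random set of available actions, and uses the aggregate *net gain* from revision as a Lyapunov function.

His theorem requires *full rationalizability*: the availability of alternatives must not vary with an agent's own action or with the actions of others. This excludes agents who search near their current choice, revise faster at some actions than at others, or occasionally imitate. The net gain may then increase. Yet the failure of one Lyapunov function does not show that a dynamic fails to converge.

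We show that the net gain decides the matter. Suppose that switching raises it at even one state and one payoff vector. Then finitely many populations following the same dynamic have a periodic solution in some strongly stable game (Theorem 1). The obstruction is global, since a regular ESS stays locally stable (Theorem 2).

The criterion also enlarges the class of convergent dynamics. Both of Zusai's independence assumptions can be relaxed. We find exactly how far for dependence on the current action (Theorem 3) and for imitation (Theorem 4). Finally, we drop the optimization model and show that convergence in heterogeneous societies forces a net gain function to exist (Theorem 5).

Sections 2 and 3 set up the model. Section 4 states the main results, Section 5 evaluates the criterion, and Section 6 extends it. Section 7 compares the results with earlier work, and Section 8 concludes. Proofs are in the Appendix.

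## 2 Preliminaries

**Notation.** The action set is $\mathcal A=\{1,\dots,n\}$ with $n\ge2$. Let $\Delta$ be the simplex on $\mathcal A$, with vertices $e_a$ and tangent space $T=\{z:\mathbf 1\cdot z=0\}$. Let $\Delta(S)$ be the face spanned by $S\subset\mathcal A$. Payoff vectors are written $p\in\mathbb R^n$. The gradient in $x$ along $\Delta$ is $D_x$.

### 2.1 Population game $F$

A society consists of finitely many populations of unit mass. Its state is $X=(x^1,\dots,x^N)$. A game is a Lipschitz map $F=(F^1,\dots,F^N)$ assigning a payoff vector to each population. It is **stable** if
$$(X-Y)\cdot(F(X)-F(Y))\le-\mu|X-Y|^2\qquad\text{for all }X,Y\tag{1}$$
with $\mu=0$, and **strongly stable** if (1) holds with some $\mu>0$. For $C^1$ games, these conditions mean that $DF$ is negative semidefinite, respectively negative definite, on tangent vectors. The phrase "every game" covers every finite $N$.

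### 2.2 Evolutionary dynamic $V$

A dynamic is a correspondence $V:\Delta\times\mathbb R^n\rightrightarrows T$. A solution in game $F$ is a Lipschitz path with $\dot x^i\in V(x^i,F^i(X))$ for every $i$ at almost every time. Let $\mathrm{RP}$ be the set of rest points. It is **globally asymptotically stable** if it is Lyapunov stable and every solution approaches it.

## 3 Basic framework

The model and the net gain function are due to Zusai (2018).

### 3.1 Costs and constraints

A revising agent at action $a$ draws a nonempty available set $A'$ with probability $\mathbb P_a(A';x)$, which we assume is $C^1$ in $x$. The probability of being offered some action in $S$ is
$$\lambda_a(S;x)=\sum_{A':\,A'\cap S\ne\emptyset}\mathbb P_a(A';x).$$
The agent moves to a best available action if the improvement $d_a(A')=\max_{b\in A'}p_b-p_a$ exceeds an independent random cost.

The cost is nonnegative with distribution function $Q$, and atoms are allowed. To include the Smith dynamic, we also allow the **linear case** $Q(q)=[q]_+$. Write $Q_-$ for the left limit of $Q$. A **cost-benefit rationalizable** dynamic is $V=\sum_ax_aV_a$, where
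$$V_a(x,p)=\sum_{A'}\mathbb P_a(A';x)\,\big[Q_-(d_a(A')),\,Q(d_a(A'))\big]\Big(\Delta\big(\operatorname*{argmax}_{b\in A'}p_b\big)-e_a\Big).$$

The next assumption is needed only for our negative results.

**Assumption C.** Join distinct actions $a,b$ if $\lambda_a(\{b\};x)>0$ and $\lambda_b(\{a\};x)>0$ for all $x$. The resulting graph is connected.

### 3.2 Net gains

Let $\Psi(d)=\int_0^{[d]_+}Q(q)\,dq$. The individual and aggregate net gains are
$$g_a(x,p)=\sum_{A'}\mathbb P_a(A';x)\Psi(d_a(A')),\qquad G(x,p)=\sum_ax_ag_a(x,p).$$
Put $G^F(X)=\sum_iG(x^i,F^i(X))$. This function is nonnegative and vanishes exactly on $\mathrm{RP}$. Along solutions, almost everywhere,
$$\dot G^F=\dot X\cdot\frac{d}{dt}F(X)+\sum_iD_xG(x^i,F^i(X))\cdot\dot x^i\tag{2}$$
(see Lemma 1). The first term is Zusai's payoff effect, which is nonpositive in a stable game. The second is the sum of his switching and availability effects.

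Nash equilibria are always rest points. The two sets coincide if every action is always offered with positive probability and $Q(q)>0$ for $q>0$.

## 4 Main results

### 4.1 The exact link between static and dynamic stability

Consider two properties of the dynamic alone.

- **NR (no refueling).** $D_xG(x,p)\cdot v\le0$ for all $x$, $p$ and $v\in V(x,p)$.
- **NR+.** NR holds. Moreover, the inequality is strict whenever $G(x,p)>0$ and $v$ vanishes outside the support of $x$.

**Theorem 1.** *Let $V$ be cost-benefit rationalizable.*

*i) Under NR, $\mathrm{RP}$ is globally asymptotically stable in every strongly stable game. Under NR+, this holds in every stable game. Also under NR+, an isolated rest point is asymptotically stable whenever the game is stable near it.*

*ii) Suppose that Assumption C holds and NR fails. Then some strongly stable game, played by finitely many populations that all follow $V$, has a periodic solution that never meets $\mathrm{RP}$. The game can be taken $C^1$ if $Q$ is continuous on $\mathbb R$.*

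*Hence, under Assumption C, NR is necessary and sufficient for global asymptotic stability in all strongly stable games.*

Part i) follows the familiar Lyapunov argument. The main contribution is part ii).

To see the difficulty, suppose that we could choose payoffs freely over time. If NR fails, we can produce a periodic motion along which $\dot x\cdot\dot p$ is negative on average. Static stability demands much more, because (1) compares *every pair* of states on the orbit.

We close this gap in three steps. First, we make the payoff path symmetric in time, which cancels the leading term in comparisons between distant dates. Second, we add a population whose motion gives the right sign at distant dates and does little harm at nearby ones. Third, we take many copies at evenly spaced phases, so that sums over populations approximate time averages. The payoffs on the resulting orbit extend to a strongly stable game.

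### 4.2 Local stability without full rationalizability

Let $x^*$ be a Nash equilibrium of a one-population $C^1$ game, with support $S$. It is a **regular ESS** if actions outside $S$ are strictly suboptimal and $z\cdot DF(x^*)z<0$ for every nonzero $z\in T$ supported in $S$.

**Theorem 2.** *Let $V$ be cost-benefit rationalizable and let $x^*$ be a regular ESS. Suppose that $Q(q)>0$ for $q>0$ and that $\lambda_a(\{b\};x^*)>0$ for all $a\ne b$. Then $x^*$ is asymptotically stable.*

The reason is that, near $x^*$, any refueling by switches within $S$ is of smaller order than the payoff effect.

## 5 A closer look at refueling

### 5.1 Dependence on the current action

Suppose that availability does not depend on $x$. Take an action $a$ and a list $b_1,\dots,b_k$ of distinct other actions. Put
$$S_0=\emptyset,\qquad S_j=\{b_1,\dots,b_j\},\qquad\rho_j=\lambda_a(S_j)-\lambda_a(S_{j-1}).$$

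**Condition B.** For every such $a$ and list, and every $1\le i<k$,
$$\sum_{j=i+1}^k\rho_j\,\lambda_{b_j}(S_i)\le\lambda_a(S_k)\,\lambda_a(S_i).$$

Read the list as a ranking of the actions better than $a$. The left side is the chance of landing on a middling action and then being offered a top action. Condition B limits how useful middling actions can be as stepping stones.

**Theorem 3.** *Let availability be independent of $x$.*

*i) Condition B implies NR+ for every $Q$. Thus $\mathrm{RP}$ is globally asymptotically stable in every stable game.*

*ii) If $Q$ is a distribution function, NR implies Condition B. Thus, under Assumption C, any violation of Condition B yields the periodic solution of Theorem 1 ii).*

In particular, the boundary is the same for all cost distributions.

Full rationalizability requires $\lambda_b(S)=\lambda_a(S)$ whenever $a,b\notin S$. Condition B then holds with slack $\lambda_a(S_i)^2$. So Theorems 1 and 3 contain the global and local stability statements of Zusai's Theorem 3. When all actions are offered with positive probability, they also cover an open neighborhood of his availability structures among the state-independent ones.

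**Example 1 (unequal revision rates).** An agent at $a$ is offered each singleton $\{b\}$, $b\neq a$, with probability $\nu_a/n$, and is otherwise offered $\{a\}$. Let $0<\nu_1\le\dots\le\nu_n\le1$. Condition B reads $\sum_{j>i}(\nu_{b_j}-\nu_a)\le i\nu_a$. The most demanding case has $a=1$ and $i=1$, so the exact condition is
$$\nu_3+\dots+\nu_n\le(n-1)\nu_1.$$
With three actions and any cost distribution, convergence in all stable games holds exactly when no rate exceeds twice another.

**Example 2 (local search).** Suppose that the alternatives offered to an agent are exactly the neighbors of the current action in a connected graph that is not complete. There is a path $a,c,b$ with $a$ and $b$ distinct and nonadjacent. The list $(b,c)$ violates Condition B. So, for every cost distribution, the dynamic cycles in some strongly stable game.

### 5.2 How much imitation is harmless?

With probability $\alpha\geq 0$, an agent samples the action of a random member of the population. Otherwise the agent samples from a fixed distribution. Thus
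$$\mathbb P_a(\{b\};x)=\alpha x_b+\beta_b,\qquad\beta_b>0,\qquad\alpha+\sum_b\beta_b=1.\tag{3}$$

**Theorem 4.** *Consider (3) with any $Q$, including the linear case.*

*i) If $\alpha\le\min_b\beta_b$, then NR+ holds, and $\mathrm{RP}$ is globally asymptotically stable in every stable game.*

*ii) If $\alpha>\min_b\beta_b$, then NR fails, and some strongly stable game has a periodic solution that never meets $\mathrm{RP}$.*

For uniform sampling, the threshold is $\alpha=1/(n+1)$. In the linear case, (3) mixes the replicator and Smith dynamics. Each converges from interior states in strongly stable games, yet their mixture can cycle for every $\alpha\in(1/(n+1),1)$.

## 6 Extension beyond cost-benefit rationalizability

Now let $V:\Delta\times\mathbb R^n\to T$ be any locally Lipschitz dynamic that keeps $\Delta$ invariant and satisfies
$$p\cdot V(x,p)>0\quad\text{whenever $x$ is interior and $p$ is not constant}.\tag{4}$$
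This follows from the usual conditions of positive correlation and Nash stationarity. Define
$$G(x,p)=\int_0^1p\cdot V(x,sp)\,ds,$$
which agrees with the net gain when $V$ is cost-benefit rationalizable. Assume that $D_xG$ exists and is continuous. Call $V$ **integrable** if $V=\nabla_pG$.

A *binary Smith population* has two actions, each offered alone with probability $1/2$, and $Q(q)=[q]_+$.

**Theorem 5.** *The following are equivalent.*

*a) $V$ is integrable and satisfies NR.*

*b) In every strongly stable $C^1$ game played by finitely many $V$-populations and binary Smith populations, every solution approaches $\mathrm{RP}$.*

Hofbauer and Sandholm (2009) show by example that a nonintegrable dynamic can cycle. By Theorem 5, every nonintegrable dynamic in this class cycles in some such society.

## 7 Discussion: why do known results not suffice?

### 7.1 Why not the known passivity conditions?

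Integrability and NR are the conditions P1 and P2 of Park, Shamma and Martins (2018) for $\delta$-passivity, a notion brought to population games by Fox and Shamma (2013). The sufficiency arguments in Theorems 1 and 5 follow this literature and Zusai (2018).

Kara and Martins (2021) give sufficient conditions for pairwise comparison with unequal revision rates. Theorem 3 covers arbitrary random available sets and proves necessity. Certório et al. (2024) establish passivity for hybrid rules without imitation. Martins, Certório and Hankins (2025) and Jeng and Martins (2026) allow imitation, but the static games they cover are potential games. Theorem 4 covers all stable games.

Sandholm (2010) proves local stability of a regular ESS under impartial pairwise comparison, separable excess payoff and best response dynamics. Theorem 2 allows general dependence of availability on the action and the state. Its proof uses his device of adding a multiple of the mass on unused actions to the Lyapunov function.

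### 7.2 Why not the known converse theorems?

Mabrok and Shamma (2016) destabilize nonpassive dynamics with games that have their own internal dynamics. Park, Shamma and Martins (2018) also use dynamic payoffs, and their converse prescribes the form of the Lyapunov function.

The closest result for static games is by Abdelraouf, Gupta and Shamma (2026). They treat higher-order replicator dynamics with a nonpassive linear filter and find an unstable linearization. A local argument of that kind cannot give Theorem 1, because Theorem 2 makes a regular ESS stable even when NR fails.

The idea of proving exactness by copying a system and interpolating a monotone map appears in Kharitenko and Scherer (2022), for linear systems and Zames–Falb multipliers. Our Lemma 2 is in that spirit and uses the extension method of Minty (1962). The nonlinear periodic motions of Lemmas 3 and 4 are what make the single inequality NR decisive.

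## 8 Concluding remarks

To learn whether a dynamic in our framework converges in all strongly stable games, it is enough to examine its net gain at fixed payoffs. When that test fails, no other Lyapunov function can restore the guarantee.

Our counterexamples may need many populations and nonlinear payoffs, and we do not claim that their cycles attract nearby solutions. More than one population is needed in general: with two actions and linear $Q$, a single population cannot cycle, although NR can fail by Theorem 4. We leave open the smallest number of populations required.

---

## A1 Mathematical tools

We use four standard results in Euclidean spaces.

1. A finite convex function is differentiable almost everywhere, and its gradient is continuous where defined. Its subdifferential at a point is the convex hull of the limits of nearby gradients (Rockafellar 1970, Theorems 25.5 and 25.6).
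2. For a bounded upper semicontinuous differential inclusion with compact convex values, uniform limits of solutions are solutions (Smirnov 2002, Chapter 4).
3. A Lipschitz map on a subset extends to the whole space with the same Lipschitz constant (Kirszbraun 1934).
4. Let $f$ and a matrix field $\Lambda$ be continuous on a compact set $\Gamma$. Suppose that $f(Y)-f(X)-\Lambda(X)(Y-X)=o(|Y-X|)$ uniformly on $\Gamma$. Then some $C^1$ map on the whole space has value $f$ and derivative $\Lambda$ on $\Gamma$ (Whitney 1934).

A finite family *positively spans* $T$ if its nonnegative combinations fill $T$. Equivalently, each nonzero $\xi\in T$ has positive inner product with some member. Every vector in $T$ is then a combination with strictly positive coefficients.

The letters $c,C$ denote positive constants that may change from line to line.

## A2 Proofs of theorems

### A2.1 Basic properties of $G$

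Let $W(x,p)\in V(x,p)$ be the selection that uses $Q_-$ and breaks ties by the lowest index. On bounded payoff sets, $W$ is bounded and uniformly Lipschitz in $x$. Define
$$J(x,p)=D_xG(x,p)\cdot W(x,p).$$

**Lemma 1.**

*a) $V_a=\partial_pg_a$ and $V=\partial_pG$. Hence $0\in V$ if and only if $G=0$, and $g_a\le p\cdot z$ for all $z\in V_a$.*

*b) Let $x(t),p(t)$ be Lipschitz. For almost every $t$ and every $v\in V(x,p)$, we have $\frac d{dt}G(x,p)=D_xG\cdot\dot x+v\cdot\dot p$.*

*c) NR holds if $J(x,p)\le0$ for all interior $x$ and all $p$ with distinct coordinates.*

*Proof.* a) The function $\Psi$ is convex and nondecreasing, with $\partial\Psi=[Q_-,Q]$. The function $d_a(A')$ is convex in $p$, with subdifferential $\Delta(\operatorname{argmax}_{A'}p)-e_a$. The convex chain and sum rules give the two identities. The remaining claims follow from $g_a\ge0$ and $g_a(x,0)=0$.

b) Take a time at which $x$, $p$ and $G(x,p)$ are differentiable. Continuity of $D_xG$ and the subgradient inequality give
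$$G(x(t+h),p(t+h))-G(x(t),p(t))\ge h\,(D_xG\cdot\dot x+v\cdot\dot p)+o(h).$$
Using both signs of $h$ gives equality.

c) By continuity in $x$, the hypothesis extends to boundary states. Wherever $G(x,\cdot)$ is differentiable, its gradient is $W(x,\cdot)$. By tool 1, each $v\in V(x,p)$ is a convex combination of limits of $W(x,p')$, where $p'\to p$ and $p'$ has distinct coordinates. Continuity of $D_xG$ now gives NR. ∎

### A2.2 Proof of Theorem 1, part i)

By (2) and NR, $G^F$ is nonincreasing in a stable game. It is continuous on a compact space and has zero set $\mathrm{RP}$, so $\mathrm{RP}$ is Lyapunov stable.

In a strongly stable game, $\dot G^F\le-\mu|\dot X|^2$. Lemma 1 a) gives $G^F\le F(X)\cdot\dot X\le C|\dot X|$. Hence $\dot G^F\le-c(G^F)^2$, and $G^F\to0$.

Now assume NR+ and a stable game. Suppose that $G^F$ decreases to $\ell>0$ along a solution. By the Arzelà–Ascoli theorem and tool 2, late time translates have a subsequence converging on $[0,1]$ to a solution with $G^F\equiv\ell$. At almost every time, each zero coordinate of this solution has zero derivative. Also, some population has a positive net gain. So NR+ and (2) give $\dot G^F<0$ almost everywhere, a contradiction.

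For the local claim, choose a closed ball around the rest point on which the game is stable and which contains no other rest point. A solution stays in the ball if it starts there with $G^F$ below its minimum on the boundary. The same argument then applies. ∎

### A2.3 Proof of Theorem 1, part ii)

Write $\langle\cdot\rangle$ for the mean over a period of length $2\pi$. An **$\varepsilon$-loop** is a $2\pi$-periodic pair $(x(\theta),p(\theta))$ such that $p$ is smooth, $x$ is Lipschitz, and
$$x'=\varepsilon W(x,p)$$
almost everywhere, with a Riemann integrable right side. Define
$$\Phi(s)=\big\langle(x(\cdot+s)-x)\cdot(p(\cdot+s)-p)\big\rangle.$$
Writing both increments as integrals gives
$$\Phi(s)=s^2\langle x'\cdot k_s\rangle,\qquad k_s(\theta)=\int_0^1\!\!\int_0^1p'(\theta+(w-u)s)\,du\,dw.\tag{5}$$
Below, $|s|\le\pi$.

#### From loops to a game

**Lemma 2.** *Suppose that finitely many $\varepsilon$-loops, with the same $\varepsilon$, satisfy $\sum_i\Phi_i(s)\le-cs^2$. Let $X(\theta)$ and $P(\theta)$ list their states and payoffs at the phases $\theta+2\pi k/N$, for $k=1,\dots,N$. For all large $N$, there is a strongly stable game with $F(X(\theta))=P(\theta)$. It can be taken $C^1$ if the loops are $C^1$.*

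In this game, $t\mapsto X(t/\varepsilon)$ is a periodic solution.

*Proof.* **Step 1: the orbit.** Stack the given loops into one pair $(x,p)$, and put $\theta_k=\theta+2\pi k/N$. Let $\delta X,\delta P$ be the increments from $\theta$ to $\theta+s$. For $s\ne0$,
$$\frac{\delta X\cdot\delta P}{Ns^2}=\int_0^1\!\!\int_0^1\frac1N\sum_kx'(\theta_k+us)\cdot p'(\theta_k+ws)\,du\,dw.$$
These Riemann sums converge uniformly in $\theta,s,u,w$, because $x'$ is Riemann integrable and $p'$ is Lipschitz. So the right side converges uniformly to $\sum_i\Phi_i(s)/s^2$.

Fix a large $N$. Then $\delta X\cdot\delta P\le-cs^2$ for all $\theta,s$. Since $|\delta X|,|\delta P|\le C|s|$, we also have $|\delta X|\ge c|s|$. Thus $f(X(\theta))=P(\theta)$ defines a map on the orbit $\Gamma$. It satisfies (1) with some $\mu>0$ and is Lipschitz with some constant $L>\mu$.

**Step 2: extension.** Put $\eta=\mu/L^2$. Expanding squares shows that $\mathrm{id}+\eta f$ has Lipschitz constant at most $\kappa=\sqrt{1-\mu^2/L^2}<1$. Extend it by tool 3 to a map $h$. Then $F=(h-\mathrm{id})/\eta$ is Lipschitz, extends $f$, and satisfies (1) with constant $(1-\kappa)/\eta$.

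**Step 3: differentiability.** Suppose that the loops are $C^1$. Step 1 gives $|X'|\ge c$ and $X'\cdot P'\le-c$. With $e=X'/|X'|$, set
$$\Lambda=\frac{P'e^\top}{|X'|}-K(I-ee^\top).$$
Then $\Lambda X'=P'$. For $z=te+w$ with $w\perp e$, we have $z\cdot\Lambda z\le-ct^2+C|t||w|-K|w|^2$. So $\Lambda$ is uniformly negative definite for large $K$. Moreover, $\delta P-\Lambda\,\delta X=o(|s|)=o(|\delta X|)$ uniformly. Tool 4 gives a $C^1$ extension $f_0$ of $f$ with $Df_0=\Lambda$ on $\Gamma$.

Choose $r>0$ so that $Df_0$ is uniformly negative definite within distance $2r$ of $\Gamma$. On a sufficiently thin compact neighborhood $U$ of $\Gamma$, the map $f_0$ satisfies (1) with a positive constant. For pairs at distance at most $r$, this follows by integrating $Df_0$. For the other pairs, it follows from Step 1 and uniform continuity.

Extend $f_0|_U$ as in Step 2 and mollify the extension, obtaining $f_1$. Mollification preserves (1). Take a smooth cutoff $\chi$ with values in $[0,1]$, equal to $1$ near $\Gamma$ and supported in $U$. For $F=\chi f_0+(1-\chi)f_1$,
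$$DF=\chi Df_0+(1-\chi)Df_1+(f_0-f_1)\nabla\chi^\top.$$
The sum of the first two terms is uniformly negative definite. The last term tends uniformly to zero with the mollification radius. So a small radius gives the required game. ∎

#### A loop that controls nearby dates

In the next two lemmas, constants do not depend on $\varepsilon$.

**Lemma 3.** *Let $x^0$ be interior. Suppose that the vectors $v^j=W(x^0,p^j)$, $j=0,\dots,m$, span $T$. Suppose also that some positive weights $\bar\tau_j$ satisfy*
$$\sum_j\bar\tau_jv^j=0,\qquad\sum_j\bar\tau_jJ(x^0,p^j)>0.\tag{6}$$
*Then, for all small $\varepsilon$, there is an $\varepsilon$-loop with*
$$\Phi_1(s)\le\varepsilon^2s^2(-c+C|s|).$$
*It satisfies $x=x^0+O(\varepsilon)$, and $p=p^0$ on an interval. It is $C^1$ if $Q$ is continuous.*

*Proof.* Normalize $\sum_j\bar\tau_j=\pi$. Let $\sigma:[0,1]\to[0,1]$ be smooth and unimodal, zero near the endpoints, and equal to $1$ outside a set of measure $\zeta$.

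For $\tau$ near $\bar\tau$ with the same sum, split $[0,\pi]$ into intervals of lengths $\tau_j$. On the $j$-th interval, let $p$ run through the path $\sigma(\cdot)p^j$, linearly rescaled in time. Extend $p$ to an even periodic function.

Solve $x'=\varepsilon W(x,p)$ on $[-\pi,\pi]$ from $x(-\pi)=x^0$. The solution is unique, equals $x^0+O(\varepsilon)$, and depends continuously on $\tau$, as one sees by rescaling each interval to $[0,1]$. Therefore
$$E(\tau):=\frac{x(\pi)-x(-\pi)}{2\varepsilon}=\sum_j\tau_jv^j+O(\zeta+\varepsilon),$$
with an error constant independent of $\sigma$ and $\tau$.

By spanning and (6), the map $\xi\mapsto\sum_j\xi_jv^j$ sends $\{\sum_j\xi_j=0\}$ onto $T$. Let $R$ be a linear right inverse. The continuous map $y\mapsto y-E(\bar\tau+Ry)$ sends a ball of radius $C(\zeta+\varepsilon)$ in $T$ into itself. Brouwer's theorem gives $\tau=\bar\tau+O(\zeta+\varepsilon)$ with $E(\tau)=0$, so $x$ is periodic.

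Along each payoff ray, the selected best actions are fixed and the switching probabilities are monotone. Hence $W(x,p)$ is Riemann integrable in $\theta$, and it is continuous when $Q$ is.

Averaging Lemma 1 b) over the loop gives
$$\langle x'\cdot p'\rangle=-\varepsilon^2\langle J(x,p)\rangle.$$
As $\varepsilon\to0$,
$$\langle J(x,p)\rangle=\frac1\pi\sum_j\bar\tau_jJ(x^0,p^j)+O(\zeta)+o(1).$$
Fix $\zeta$ small. Then $\langle x'\cdot p'\rangle\le-c\varepsilon^2$ and $|p''|\le C$ for all small $\varepsilon$.

Since $p$ is even, $k_s-p'$ is odd, and it is bounded by $C|s|$. Also $x'=\varepsilon W(x^0,p)+O(\varepsilon^2)$, where the first term is even. Thus $|\langle x'\cdot(k_s-p')\rangle|\le C\varepsilon^2|s|$. The claim follows from (5). ∎

#### A loop that controls distant dates

**Lemma 4.** *Under Assumption C, for all small $\varepsilon$ there is an $\varepsilon$-loop with*
$$\Phi_2(s)\le-c\varepsilon s^4+C\varepsilon^2s^2.$$
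*It is $C^1$ if $Q$ is continuous.*

*Proof.* Take joined actions $a,b$, and let
$$\varphi(\theta)=\cos\theta\,(1+\sin\theta)-1=\cos\theta+\tfrac12\sin2\theta-1.$$
This function has finitely many zeros and is positive for small $\theta>0$. It is positive only where $\sin\theta>0$.

For a constant $M>0$, set $p_a=0$ and $p_b=d=M\varphi$, and give all other actions payoff $-4M$. The edge $x=(1-y)e_a+ye_b$ is invariant. On it,
$$y'=\varepsilon\big[f_+(y)Q_-(d)-f_-(y)Q_-(-d)\big],$$
where $f_+(y)=(1-y)\lambda_a(\{b\};x)$ and $f_-(y)=y\lambda_b(\{a\};x)$. Note that $f_++f_-\ge c$.

The period map sends $[0,1]$ continuously into itself, so there is a periodic solution. It has the required regularity because $d$ is piecewise monotone. Evaluating $f_\pm$ at $y(0)$ from now on,
$$y'=\varepsilon\big[f_+Q_-(d)-f_-Q_-(-d)\big]+O(\varepsilon^2).\tag{7}$$

We claim that $M$ can be fixed so that
$$\langle y'\sin\theta\rangle\ge c\varepsilon.\tag{8}$$

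Suppose first that $Q$ is a distribution function. Put $\kappa=\langle1_{\{\varphi>0\}}\sin\theta\rangle>0$. As $M\to\infty$, we have $\langle Q_-(\pm d)\sin\theta\rangle\to\pm\kappa$. So a large $M$ gives (8).

In the linear case, take $M=1$. The bracket in (7) is $(f_+-f_-)[d]_++f_-d$. Since $\langle y'\rangle=0$ and $\langle d\rangle=-1$,
$$(f_+-f_-)\big(1+2\langle[d]_+\rangle\big)=f_++f_-+O(\varepsilon).$$
So $f_+-f_-\ge c$. Now $\langle d\sin\theta\rangle=0$ and $\langle[d]_+\sin\theta\rangle>0$ give (8).

Put $r_1=M\langle y\cos\theta\rangle$ and $r_2=\frac M2\langle y\sin2\theta\rangle$. Integration by parts and (8) give $r_1\le-c\varepsilon$. Each function $Q_-(\pm d)d'$ is the derivative of a periodic function, so (7) gives
$$r_1+4r_2=-\langle yd''\rangle=\langle y'd'\rangle=O(\varepsilon^2).$$
Finally,
$$\Phi_2(s)=2r_1(1-\cos s)+2r_2(1-\cos2s)=r_1(1-\cos s)^2+(r_1+4r_2)\sin^2s,$$
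which proves the bound. ∎

#### Completing the proof

Since NR fails, Lemma 1 c) gives an interior $x^0$ and a payoff vector $p^0$ with $J(x^0,p^0)>0$. Then $v^0=W(x^0,p^0)\ne0$. It follows that $G(x^0,p^0)>0$, because $Q_-(d)>0$ implies $\Psi(d)>0$.

For each action $b$, let
$$w_b=\sum_{a\ne b}x^0_a\lambda_a(\{b\};x^0)(e_b-e_a).$$
These vectors positively span $T$. Indeed, for nonzero $\xi\in T$, Assumption C gives a maximizer $b$ of $\xi$ that is joined to a nonmaximizer, and then $\xi\cdot w_b>0$. So we can write $-v^0=\sum_bc_bw_b$ with all $c_b>0$.

Let $q_0=\inf\{q:Q(q)>0\}$ and $r>q_0$. For $p^b=re_b$,
$$W(x^0,p^b)=Q_-(r)w_b,\qquad|D_xG(x^0,p^b)|\le C\Psi(r).$$
Take $\bar\tau_0=1$ and $\bar\tau_b=c_b/Q_-(r)$. The first condition in (6) holds, and the second sum is at least $J(x^0,p^0)-C\Psi(r)$. Since $\Psi(r)\to0$ as $r\downarrow q_0$, Lemma 3 applies for some $r$.

Combine $K$ copies of its loop with one loop from Lemma 4:
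$$K\Phi_1(s)+\Phi_2(s)\le\varepsilon^2s^2\Big(-Kc+C+KC|s|-\frac{cs^2}\varepsilon\Big)\le\varepsilon^2s^2\Big(-Kc+C+\frac{K^2C^2\varepsilon}{4c}\Big).$$
Choose $K$ large and then $\varepsilon$ small, so that the last bracket is negative. Lemma 2 gives the game and a periodic solution.

For large $N$, at every time some copy of the first loop has $p=p^0$ and $x$ close to $x^0$. Thus $G^F>0$ along the whole solution. ∎

### A2.4 Proof of Theorem 2

Work in a small neighborhood of $x^*$, with $p=F(x)$. There, actions in $S$ beat all other actions by a fixed margin. Put
$$m=\sum_{a\notin S}x_a,\qquad d=\max_{a\in S}p_a-\min_{a\in S}p_a.$$
Write $\dot x=v+w$, where $v$ comes from agents in $S$ and $w$ from the others. Then $v$ is supported in $S$ and $|w|\le Cm$. Agents outside $S$ enter it at a rate bounded away from zero, so $\dot m\le-cm$.

The worst action in $S$ has mass bounded away from zero, and its users are offered the best action with probability bounded away from zero. With Lemma 1 a), this gives
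$$c\Psi(d)\le\sum_{a\in S}x_ag_a\le p\cdot v\le Cd|v|.\tag{9}$$
For $a\in S$, both $g_a$ and $|D_xg_a|$ are at most $C\Psi(d)$. Therefore
$$D_xG\cdot\dot x\le C\Psi(d)|v|+Cm\le Cd|v|^2+Cm.$$
The ESS condition gives $\dot x\cdot DF(x)\dot x\le-c|v|^2+Cm$.

Shrink the neighborhood so that $d$ is small, and let $L=G^F+Km$ with $K$ large. Then $\dot L\le-c(|v|^2+m)$. By (9), $L\le C(|v|+m)$. Hence $\dot L\le-cL^2$.

If $L(x)=0$, then $m=0$ and, by (9), $d=0$. So $(x-x^*)\cdot(F(x)-F(x^*))=0$, and the ESS condition forces $x=x^*$. Thus $L$ is a strict local Lyapunov function. ∎

### A2.5 Proof of Theorem 3

Here $D_xG\cdot v=g\cdot v$, where $g=(g_a)_a$. Let $p$ have distinct coordinates, and list the actions better than $a$ as $b_1,\dots,b_k$, best first. Then $J=\sum_ax_ah_a$, where
$$h_a=\sum_{j=1}^k\rho_j\,Q_-(p_{b_j}-p_a)\,(g_{b_j}-g_a).\tag{10}$$

**Condition B implies NR.** With $U_u=\{b:p_b>u\}$, Fubini's theorem gives
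$$g_b=\int_{p_b}^\infty\lambda_b(U_u)Q(u-p_b)\,du.$$
For $u>p_a$, write $U_u=S_{i(u)}$. Since $Q(u-p_{b_j})\le Q(u-p_a)$, for every $l\le k$ we have
$$\sum_{j\le l}\rho_j(g_{b_j}-g_a)\le\int_{p_a}^\infty Q(u-p_a)\Big[\sum_{i(u)<j\le l}\rho_j\lambda_{b_j}(S_{i(u)})-\lambda_a(S_l)\lambda_a(S_{i(u)})\Big]du.$$
The bracket is nonpositive by Condition B if $1\le i(u)<l$, and trivially otherwise.

The weights $Q_-(p_{b_j}-p_a)$ are nonnegative and nonincreasing in $j$. Summation by parts in (10) gives $h_a\le0$, and Lemma 1 c) gives NR.

**Strictness.** NR at $x=e_a$ shows that $g\cdot z\le0$ for every $z\in V_a$. Suppose that $G>0$ and that $v=\sum_ax_az_a$, with $z_a\in V_a$, vanishes outside the support of $x$.

Choose $a$ in the support with the largest $g_a$, so $g_a>0$. The vector $z_a$ sends mass only to actions in the support, and these have $g_b\le g_a$. It remains to find a positive flow to an action with a strictly smaller net gain.

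Let $\bar p$ be the highest payoff of an action offered at $a$ with positive probability. Since $g_a>0$, we have $Q_-(\bar p-p_a)>0$. So $z_a$ sends positive mass to some $b$ with $p_b=\bar p$ and $\lambda_a(\{b\})>0$.

The set $S=U_{\bar p}$ satisfies $\lambda_a(S)=0$. If $S$ is nonempty, apply Condition B to a list of $S$ followed by $b$. This gives $\lambda_b(S)=0$. In either case $g_b=0$, so $g\cdot z_a<0$. This proves NR+.

**NR implies Condition B.** Fix $a$, a list, and an index $i$. Take $p$ with distinct coordinates that ranks the list first, then $a$, then the remaining actions. NR gives $h_a(Mp)\le0$ for all $M>0$.

Since $Q$ is a distribution function, $\Psi(Md)/M\to[d]_+$, and $Q_-(Md)\to1$ for $d>0$. Dividing (10) by $M$ and letting $M\to\infty$ gives
$$\sum_j\rho_j(g^0_{b_j}-g^0_a)\le0,\qquad g^0_b=\sum_{A'}\mathbb P_b(A')[d_b(A')]_+.$$
Let $p$ tend to the indicator vector of $S_i$ while keeping its ranking. Then $g^0_b$ tends to $0$ for $b\in S_i$, and to $\lambda_b(S_i)$ otherwise. The limiting inequality is Condition B.

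The stability and cycling statements follow from Theorem 1. ∎

### A2.6 Proof of Theorem 4

i) Put $w_b=\alpha x_b+\beta_b$, $\Psi_{ab}=\Psi(p_b-p_a)$ and $\ell_b=\sum_ax_a\Psi_{ab}$. Every $v\in V$ has the form
$$v=\sum_{a,b}x_aw_b\omega_{ab}(e_b-e_a),\qquad\omega_{ab}\in[Q_-(p_b-p_a),Q(p_b-p_a)].$$
Differentiating $G=\sum_{a,b}x_aw_b\Psi_{ab}$ gives
$$D_xG\cdot v=\sum_{a,b}x_aw_b\omega_{ab}\big[g_b-g_a+\alpha(\ell_b-\ell_a)\big].$$
If $\omega_{ab}>0$, then $p_b\ge p_a$, and so
$$g_a-g_b=\sum_jw_j(\Psi_{aj}-\Psi_{bj})\ge w_b\Psi_{ab}.$$
Monotonicity of $Q$ and $\Psi$ gives $(\omega_{ab}-\omega_{a'b})(\Psi_{ab}-\Psi_{a'b})\ge0$. Summing with weights $x_ax_{a'}$ yields Chebyshev's inequality
$$\ell_b\sum_ax_a\omega_{ab}\le\sum_ax_a\omega_{ab}\Psi_{ab}.$$
Using these two bounds and $\ell_a\ge0$, we obtain
$$D_xG\cdot v\le\sum_{a,b}x_aw_b(\alpha-w_b)\,\omega_{ab}\Psi_{ab}.$$
If $\alpha\le\min_b\beta_b$, every term is nonpositive. So NR holds.

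Now suppose that $G>0$ and that $v$ vanishes outside the support of $x$. Some pair has $x_a\Psi_{ab}>0$, and hence $\omega_{ab}>0$. Action $b$ then receives a positive inflow, so $x_b>0$ and $w_b>\alpha$. The corresponding term is negative, which proves NR+.

ii) Suppose that $\alpha>\beta_b$. Take $r$ with $Q_-(r)>0$. On $\Delta$, we have $G(x,re_b)=\Psi(r)(1-x_b)(\alpha x_b+\beta_b)$. So, for $a\ne b$,
$$J(e_a,re_b)=\Psi(r)Q_-(r)\beta_b(\alpha-\beta_b)>0.$$
Assumption C holds, and Theorem 1 ii) applies. ∎

### A2.7 Proof of Theorem 5

Take $W=V$. The proof of Lemma 2 does not use the form of the dynamics, and it allows different action sets across populations. The proof of Lemma 3 applies whenever $V$ is integrable, since $G$ is then $C^1$ and the ordinary chain rule replaces Lemma 1 b). Lemma 4 applies to a binary Smith population. All these loops are $C^1$.

**a) implies b).** Binary Smith populations satisfy NR by Theorem 4. So the sum of the net gains has derivative at most $-\mu|\dot X|^2$. This sum is bounded, and hence $\int_0^\infty|\dot X|^2dt<\infty$. Since $\dot X$ is Lipschitz in time, $\dot X\to0$. Every limit point is therefore a rest point.

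**b) implies integrability.** Suppose that $V$ is not integrable. By continuity, $V(x^0,\cdot)$ fails to be a gradient field at some interior $x^0$. So there is a smooth closed path $\gamma_0:[0,1]\to\mathbb R^n$ with
$$\int_0^1V(x^0,\gamma_0)\cdot\gamma_0'\,du<0.$$
After adding a segment traversed in both directions and reparametrizing, we may assume that $\gamma_0$ vanishes near its endpoints.

By (4) and compactness of the unit sphere in $T$, finitely many vectors $V(x^0,p^j)$, $j\ge1$, positively span $T$. Put $\gamma_j=\sigma p^j$ for $j\ge1$, with $\sigma$ as in Lemma 3. For $j\ge0$, put $v^j=\int_0^1V(x^0,\gamma_j)\,du$.

Fix $\zeta$ so small that the $v^j$ with $j\ge1$ still positively span $T$. There are then positive weights, summing to $2\pi$, with $\sum_{j\ge0}\bar\tau_jv^j=0$. Concatenate the paths $\gamma_j$ with durations $\tau_j$ near $\bar\tau_j$. The displacement of $x$, divided by $\varepsilon$, is $\sum_j\tau_jv^j+O(\varepsilon)$. The Brouwer argument of Lemma 3 therefore gives an $\varepsilon$-loop with $x=x^0+O(\varepsilon)$.

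Each $\gamma_j$ with $j\ge1$ retraces a segment and has zero line integral. Thus $\langle x'\cdot p'\rangle\le-c\varepsilon$, and (5) gives $\Phi_1(s)\le\varepsilon s^2(-c+C|s|)$.

Add $K$ binary Smith loops from Lemma 4:
$$\Phi_1(s)+K\Phi_2(s)\le\varepsilon s^2\big(-c+C|s|-Kcs^2+KC\varepsilon\big)\le\varepsilon s^2\Big(-c+\frac{C^2}{4Kc}+KC\varepsilon\Big).$$
Choose $K$ large and then $\varepsilon$ small. Lemma 2 gives a nonconstant periodic solution in a strongly stable $C^1$ game. By uniqueness of solutions it avoids $\mathrm{RP}$, contradicting b).

**b) implies NR.** Now let $V$ be integrable, and suppose that $J(x^0,p^0)>0$. By continuity, we may take $x^0$ interior. Put $w_b=e_b-\mathbf 1/n$, and write $-V(x^0,p^0)=\sum_bc_bw_b$ with all $c_b>0$.

By (4), $G(x^0,p)>0=G(x^0,0)$ for every nonzero $p\in T$. Fix $r>0$. For small $\eta>0$, the function $G(x^0,p)-\eta w_b\cdot p$ is positive on $\{p\in T:|p|=r\}$. So it has a minimizer $p^b$ inside the ball, and $V(x^0,p^b)=\eta w_b$.

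The weights $\bar\tau_0=1$ and $\bar\tau_b=c_b/\eta$ satisfy the first condition in (6). The second sum is at least
$$J(x^0,p^0)-C\sup_{|p|\le r}|D_xG(x^0,p)|.$$
This is positive for small $r$, since $D_xG(x^0,0)=0$. Combining Lemmas 3, 4 and 2 as in the proof of Theorem 1 again gives a nonconstant periodic solution, contradicting b). ∎
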